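# A Myhill–Nerode Theorem for Languages with Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give machine-independent descriptions of languages of infinite words that speak about boundedness. A language has *finite index* if, among sufficiently many sequences of finite words, two can be exchanged for each other on infinitely many indices. We prove that a language in the Borel class $\Delta^0_3$ has finite index if and only if it is a Boolean combination of properties "a regular cost function is bounded on the prefixes". The topological assumption is optimal, since $\Pi^0_3$ contains continuum many languages of finite index. We obtain similar characterizations of weak MSO with the unbounding quantifier and of the $\omega B$- and $\omega S$-regular languages, together with algorithms that decide membership in these classes.

## 1. Introduction

This paper proves a Myhill–Nerode theorem for languages of infinite words that go beyond the $\omega$-regular ones. The standard example is
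$$U=\{a^{n_1}ba^{n_2}b\cdots : n_1,n_2,\dots \text{ is unbounded}\}.$$
It is one of the *max-regular* languages of Bojańczyk [2]. These are defined by weak monadic second-order logic with the unbounding quantifier (WMSO+U), or equivalently by deterministic max-automata.

The aim of [2] was to find out which languages of infinite words deserve to be called regular. For finite words, the Myhill–Nerode theorem settles this without mentioning any machine. For infinite words, the usual congruences do not. Arnold's congruence [1] has finite index for $U$, but also for the set of ultimately periodic words, and for uncountably many other languages. The class in [2] admits $U$ and excludes ultimate periodicity, but this choice is made by a syntax. The same is true of the $\omega B$- and $\omega S$-regular languages [3] and of the extensions in [6]. Later work showed that full MSO cannot be extended with $U$ and remain decidable [4, 5], and the lack of a good syntactic congruence is discussed in [4].

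Is there an intrinsic property of a language that forces it to be defined by counters? We show that there is. The idea is to compare sequences of words instead of single words, and to ask that they agree only on infinitely many indices. The resulting notion of finite index holds for $U$ and fails for ultimate periodicity.

Our main result is Theorem 3.1. It says that the languages of finite index in $\Delta^0_3$ are exactly the *cost-regular* languages, the Boolean combinations of properties "this regular cost function is bounded on the prefixes of the word". No logic, automaton or effectiveness is assumed of the language. Thus, whatever quantifiers are added to weak MSO, if the resulting languages have finite index and stay in $\Delta^0_3$, then they are cost-regular. One step higher no finite syntax can suffice: $\Pi^0_3$ contains continuum many languages of finite index (Theorem 7.1).

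The same method characterizes the established classes. Among Borel languages of finite index, the $\omega B$-regular ones are those closed under unpumping, and the $\omega S$-regular ones are those closed under pumping (Theorem 3.2). The max-regular languages are the cost-regular ones that satisfy two identities (Theorem 6.1). Membership in each class is decidable for Boolean combinations of $\omega B$-automata (Corollary 6.2).

The model for our theorem is a result of Staiger [16], see also [13]: a $\Delta^0_2$ language with finitely many residuals is $\omega$-regular. The closest work on boundedness concerns finite words. Toruńczyk [18] characterizes regular cost functions, seen as sets of profinite words, by topology and a congruence of finite index. Syntactic stabilisation semigroups appear in [9], and the cost functions of max-automata are characterized algebraically in [10]. In those settings, monotonicity under pumping is part of the framework. Here it may fail, and the Baire category argument of Section 5 replaces it. The operation $\sharp$ and the trees that evaluate it come from the work of Hashiguchi, Leung, Simon and Colcombet; see [8]. The Borel levels of the $\omega B$- and $\omega S$-regular classes were determined in [11].

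## 2. The congruence

Fix $L\subseteq\Sigma^\omega$. A set $R$ of pairs of nonempty finite words is *safe* if the following operation never changes membership in $L$. Choose finitely or infinitely many disjoint factors of an infinite word, and replace each chosen factor $u$ by some $v$ with $(u,v)\in R$. A pair may be used any number of times.

We write "$u_i\approx v_i$ for $i\in I$" when $\{(u_i,v_i):i\in I\}$ is safe. Safe sets are closed under subsets, inverses, composition and finite unions. If $R$ is safe, then so is the set of all pairs $(u,v)$ where $v$ is obtained from $u$ by replacing disjoint factors according to $R$. Infinite unions need not be safe: for $U$, each pair $(a,a^i)$ is safe, but the set of all of them is not.

**Definition 2.1.** The language $L$ has *index at most $n$* if among any $n+1$ sequences of nonempty words there are two, $(u_i)$ and $(v_i)$, such that $u_i\approx v_i$ for $i$ in some infinite set. It has *finite index* if this holds for some $n$.

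The set of ultimately periodic words does not have finite index, as witnessed by the constant sequences with values $b,ab,aab,\dots$.

The following lemma gives examples. A *test* is a property $P(u,N,M)$ of a word and two numbers which remains true when $N$ decreases or $M$ increases.

**Lemma 2.2.** *For every test $P$, one can define six kinds of sequences, each closed under subsequences, such that every sequence has a subsequence of some kind. If $(u_i)$ and $(v_i)$ have the same kind, then*
$$\forall N\,\exists N'\,\forall M\,\exists M'\,\forall i\quad P(u_i,N',M)\Rightarrow P(v_i,N,M').$$

*Proof.* Let $g_N(u)$ be the least $M$ with $P(u,N,M)$, or $\infty$ if there is none. Let $\nu(u)=\sup\{N:g_N(u)<\infty\}$, with $\sup\emptyset=-1$. By diagonalization, every sequence has a subsequence on which:

- $\nu$ is bounded, or constantly $\infty$, or finite and tending to infinity;
- each $g_N$ is eventually a finite constant, or tends to infinity.

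The kind records the alternative for $\nu$, and whether all $g_N$ are eventually finite constants.

Fix $N$. If $\nu$ is bounded, a large $N'$ makes the premise false. Otherwise, for large $N'$, the premise implies $g_N(v_i)<\infty$. If all $g_N$ are eventually finite constants, one $M'$ bounds these finite values. If not, take $N'$ so large that $g_{N'}(u_i)\to\infty$. Then for each $M$ the premise holds for only finitely many $i$. ∎

A *B-automaton* is a nondeterministic automaton with counters that can be incremented and reset. The *cost* of a run is the supremum of the number of increments of a counter in a part of the run that does not reset it. An infinite word is accepted if it has a run of finite cost that resets every counter infinitely often. The languages so defined are the *$\omega B$-regular* ones. Their complements are exactly the *$\omega S$-regular* languages, whose automata require counter values to tend to infinity. This complementation is effective, and emptiness is decidable for Boolean combinations of such languages [3].

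An *$r$-pumping* of an infinite word $w$ is obtained by replacing disjoint factors $y^r$ with $y^{rk}$, where $y$ and $k\ge1$ may vary from place to place. A language $L$ is *closed under pumping* if, for some $r\ge1$, we have $w\in L\Rightarrow w'\in L$ whenever $w'$ is an $r$-pumping of $w$. It is *closed under unpumping* if the same holds with the implication reversed.

**Proposition 2.3.** *Boolean combinations of $\omega B$-regular languages have finite index, and a bound on the index is computable. Every $\omega B$-regular language is in $\Sigma^0_3$ and is closed under unpumping.*

*Proof.* The *profile* of a finite run consists of its source, its target, the counters it resets and the counters it increments. Suppose that a run of cost at most $M$ is cut into finite pieces, and each piece is replaced by one with the same profile and cost at most $M'$. Then the new run has cost at most $(M+2)M'$. Indeed, between two resets of a counter, at most $M$ complete pieces increment it.

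Use the tests "$u$ has a run with this profile and cost at most $M$", for all profiles of all the given automata. By Lemma 2.2 and the observation above, two sequences that have the same kind for every test form a safe set of pairs. The number of combinations of kinds therefore bounds the index.

For a fixed bound on the cost, the accepted language is $\omega$-regular. This gives $\Sigma^0_3$. Finally, choose $r$ such that all $r$-th powers in the semigroup of sets of profiles are idempotent. A run on $y^{rk}$ of cost at most $M$ can then be replaced by a run on $y^r$ with the same profile and cost at most $rM$. ∎

## 3. The logic

*Cost MSO* [8] extends MSO on finite words by atomic formulas $|X|\le N$, which may occur only positively. Here $N$ is a single variable ranging over numbers. For a sentence $\varphi(N)$, put
$$\mathrm{Bnd}(\varphi)=\{w\in\Sigma^\omega:\text{ for some } N,\text{ every finite prefix of } w \text{ satisfies }\varphi(N)\}.$$
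A language is *cost-regular* if it is a Boolean combination of such sets. Examples are $U$ and
$$V=\{w\in\{a,b\}^\omega: w \text{ has a factor } a^Nb^N \text{ for every } N\}.$$

**Theorem 3.1.** *A language of infinite words is cost-regular if and only if it has finite index and belongs to $\Delta^0_3$.*

**Theorem 3.2.** *A language is $\omega B$-regular if and only if it is Borel, has finite index, and is closed under unpumping. It is $\omega S$-regular if and only if it is Borel, has finite index, and is closed under pumping.*

The left-to-right direction of Theorem 3.2 is Proposition 2.3, together with complementation.

For the same direction of Theorem 3.1, note that $\mathrm{Bnd}(\varphi)$ is in $\Sigma^0_2$. Replace $\varphi$ by the sentence "all prefixes satisfy $\varphi$". It then suffices to check $\varphi$ on arbitrarily long prefixes. By [7, 8], there is a B-automaton on finite words such that, for every set $X$ of words, some $N$ makes $\varphi$ true throughout $X$ if and only if the words of $X$ have accepting runs of bounded cost. The proof of Proposition 2.3 now applies to the prefixes that do not end inside a replaced factor.

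The converse directions are proved in the next two sections.

## 4. Finite index is captured by a finite algebra

In this section $L$ is Borel and has index at most $n$. Put $p=n!$, so that $p$-th powers are idempotent in every semigroup with at most $n$ elements.

### 4.1. Large exponents

Finite index gives safety only on sparse sets of indices. The next lemma removes the sparseness.

**Lemma 4.1.** *Let $(u_j,v_j)_{j\in\mathbb N}$ be pairs, each of which is safe. Suppose that every partition of $\mathbb N$ into finite intervals has infinitely many intervals on whose union $u_j\approx v_j$. Then $u_j\approx v_j$ for $j\in\mathbb N$.*

*Proof.* The sets $J$ such that $u_j\approx v_j$ for $j\in J$ form an ideal that contains the finite sets. Since $L$ is Borel, this ideal is coanalytic, so it has the Baire property. By a theorem of Jalali-Naini and Talagrand [17], for every proper ideal with these properties there is a partition of $\mathbb N$ into finite intervals such that no member contains infinitely many of them. So our ideal is not proper. ∎

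A *$\sharp$-expression* is built from letters by concatenation and a unary operation $\sharp$. For $m\ge1$, an expression $E$ denotes a word $E(m)$:
$$a(m)=a,\qquad (EF)(m)=E(m)F(m),\qquad E^\sharp(m)=E(m)^{pm}.$$

**Lemma 4.2.** *Let $m_j,m'_j,k_j,k'_j$ be sequences of positive integers tending to infinity. For every expression $E$:*

1. $E(m_j)\approx E(m'_j)$ *for* $j\in\mathbb N$;
2. $E(m_j)^{pk_j}\approx E(m_j)^{pk'_j}$ *for* $j\in\mathbb N$.

*Proof.* We use induction on $E$. Item 1 is clear for letters and concatenations, and for $E^\sharp$ it follows from both items for $E$. It remains to deduce item 2 from item 1.

For any sequence $(x_i)$, apply finite index to its powers $1,\dots,n+1$. We get $x_i^s\approx x_i^t$ on an infinite set, for some $s<t\le n+1$. Hence $x_i^p\approx x_i^{2p}$ on that set. Applied to constant sequences, this shows that each single pair in item 2 is safe. Applied to $E(m)$, it shows that the words $y_m=E(m)^p$ satisfy
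$$y_m\approx y_m^2 \tag{1}$$
for $m$ in an infinite set. By item 1, we can replace each $m$ by the next element of that set, so (1) holds for all $m$ simultaneously.

We now verify the hypothesis of Lemma 4.1. Given intervals $F_i$, let $a_i$ and $b_i$ be the least and greatest of the numbers $m_j,k_j,k'_j$ with $j\in F_i$. Discard some intervals so that $b_i<a_{i+1}$. Apply finite index to the sequences
$$\big(y_{a_i}^{\,a_{i+s}}\big)_i,\qquad s=0,\dots,n.$$
Two of them, with $s<t$, agree in the sense of $\approx$ on an infinite set. By item 1, change their base from $y_{a_i}$ to $y_{a_{i+s}}$. After renaming $i+s$ to $i$, we have an infinite set $I$ and numbers $c_i>b_i$ such that
$$y_{a_i}^{\,a_i}\approx y_{a_i}^{\,c_i}\qquad\text{for } i\in I.$$
Consequently, simultaneously for all $i\in I$ and $a_i\le k\le b_i$,
$$y_{a_i}^{\,k}\approx y_{a_i}^{\,c_i+k-a_i}\approx y_{a_i}^{\,c_i}.$$
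The second step applies (1) to $k-a_i\le c_i$ of the copies. Take $k=k_j$ and $k=k'_j$, and use item 1 to change the base to $y_{m_j}$. This gives item 2 on $\bigcup_{i\in I}F_i$, as required. ∎

### 4.2. The algebra

Identify expressions $E,F$ when $E(m)\approx F(m)$ for $m\ge1$. This is a congruence for concatenation and $\sharp$. By Lemma 4.2(1), it is enough to have $E(m)\approx F(m)$ on an infinite set. So the quotient $T$ has at most $n$ elements. Also by Lemma 4.2, every idempotent $e\in T$ satisfies
$$e^\sharp=ee^\sharp=e^\sharp e=e^\sharp e^\sharp=(e^\sharp)^\sharp .$$

Choose an expression for each $t\in T$, and write $t(m)$ for its words. Define
$$K=\{t_0t_1\cdots\in T^\omega: t_0(m_0)t_1(m_1)\cdots\in L\},$$
where $m_i\to\infty$. By Lemma 4.2(1), the choice of $(m_i)$ does not matter. The language $K$ is a continuous preimage of $L$. Moreover $L=h^{-1}(K)$, where $h$ maps each letter to its class.

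We write $e^{(k)}$ for the word consisting of $k$ letters $e$, to distinguish it from a product in $T$. Membership in $K$ is invariant under the following simultaneous replacements of disjoint factors, and their converses.

- **(P)** Replace pairs of consecutive letters $s,t$ by their products $st$.
- **(S)** Replace factors $e_j^{(k_j)}$, with $e_j$ idempotent and $k_j\ge1$, by the letters $e_j^\sharp$. Either there are finitely many such factors, or $k_j\to\infty$.

To see this, use the same parameter $m$ throughout each replaced factor. Rule (P) is then the definition of the product. Rule (S) follows from
$$e(m_j)^{k_j}\approx e(m_j)^{pk_j}\approx e(m_j)^{pm_j}\approx e^\sharp(m_j).$$

By (P), the set $Q$ of residuals $\alpha^{-1}K$, for $\alpha\in T^*$, has at most $n+1$ elements. Words act on it by $q\cdot\alpha=\alpha^{-1}q$. The action of a word depends only on its product, and $q\cdot e^\sharp=q\cdot e$. Every residual is invariant under (P) and (S).

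We next define *steps* between sequences $\bar z=(z_l)_{l\in\mathbb N}$ of words in $T^+$. A step replaces disjoint factors in each $z_l$. There are three sorts:

- rule (P), or its converse;
- rule (S), or its converse, where the least exponent used in $z_l$ tends to infinity with $l$;
- a *pumping step*, which replaces factors $e^{(k)}$ by $e^{(k')}$. Here $e$ is idempotent, $1\le k\le k'\le\infty$, and $e^{(\infty)}$ means the letter $e^\sharp$.

Write $\bar z\rightsquigarrow\bar z'$ if finitely many steps lead from $\bar z$ to $\bar z'$, and $\bar z\sim\bar z'$ if no pumping step is needed. Steps preserve the action of each $z_l$ on $Q$. They are compatible with termwise concatenation, and with repeating each term finitely often. For $t\in T$, let $\bar t$ be the constant sequence with value $t$.

### 4.3. Trees

A *tree* for $u\in T^+$ is an ordered tree with labels in $T$, whose leaves spell $u$. Its *value* is the label of the root. Every inner node has at least two children and is of one of three sorts:

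- a *product* node has two children $s,t$ and label $st$;
- an *idle* node has children with a common idempotent label $e$, and label $e$;
- a *stabilising* node has children with a common idempotent label $e$, and label $e^\sharp$.

A tree is *$N$-short* if its idle nodes have at most $N$ children. It is *$N$-long* if its stabilising nodes have more than $N$ children. An *$N$-tree* is both.

By Simon's theorem [14], every word has a tree of height at most $9n$ with no stabilising nodes. We call this a *Simon tree*; it is $N$-long for every $N$. We also use the following standard fact about finite semigroups.

> **(J)** If idempotents $e,f$ satisfy $f\in eTe$ and $e\in TfT$, then $e=f$.

The next lemma is Colcombet's theorem on the existence of computations [8]. We include a proof because $T$ need not carry the order assumed there.

**Lemma 4.3.** *For $N\ge2$, every word in $T^+$ has an $N$-tree of height at most $9n(n+1)$.*

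*Proof.* Call an idle node *bad* if it has more than $N$ children and its label $e$ differs from $e^\sharp$. A Simon tree without bad nodes becomes an $N$-tree once its nodes with more than $N$ children are declared stabilising. Call a word *critical* if it has a Simon tree whose only bad node is the root. If that root has label $e$, the word has an $N$-tree of value $e^\sharp$.

Proceed in rounds. In each round, choose a maximal family of disjoint critical factors, and replace each by the corresponding letter $e^\sharp$. By maximality, a critical factor in the next round contains one of the new letters. By (J), the letter replacing it generates a strictly smaller ideal than that new letter. So after at most $n$ rounds there is no critical factor, and a Simon tree for the remaining word has no bad node. Graft the trees together. ∎

**Lemma 4.4.** *Suppose that the words $u_l$ have trees of bounded height with a common value $t$.*

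1. *If all these trees are $N$-short for one $N$, then $\bar u\rightsquigarrow\bar t$.*
2. *If they are $N_l$-long with $N_l\to\infty$, then $\bar t\rightsquigarrow\bar u$.*

*Proof.* In the first case, contract the trees level by level from the leaves. Product and idle nodes need boundedly many steps (P), and stabilising nodes need a pumping step. In the second case, expand the trees from the root. Product nodes need (P), stabilising nodes need (S), and idle nodes need a pumping step. ∎

Put $H=9n(n+1)+p$.

**Lemma 4.5.** *Let $\tau\in T^\omega$, and let $Z$ be an infinite set of positions. There are positions $i_0<i_1<\cdots$ in $Z$, numbers $N_0<N_1<\cdots$, a residual $q$ and an idempotent $e=e^\sharp$ such that:*

- *the prefix before each $i_l$ has residual $q$;*
- *for all $k\le l<l'$, the factor $\tau[i_l,i_{l'})$ has an $N_k$-tree of height at most $H$ and value $e$.*

*Proof.* Choose an infinite $Z_1\subseteq Z$ on which the residual is constant. By Ramsey's theorem and Lemma 4.3, choose infinite sets $Z_1\supseteq Z_2\supseteq\cdots$ such that, for $N\ge2$, all factors between points of $Z_N$ have $N$-trees of height at most $9n(n+1)$ with a common value $t_N$. Choose $N_0<N_1<\cdots$ on which $t_N$ has a constant value $t$.

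Pick $i_l\in Z_{N_l}$ with at least $p(N_l+1)$ points of $Z_{N_l}$ between $i_l$ and $i_{l+1}$. For $k\le l<l'$, cut $\tau[i_l,i_{l'})$ at points of $Z_{N_k}$ into exactly $p(N_k+1)$ pieces. Multiply these in groups of $p$, and add a stabilising root. The value is $e=(t^p)^\sharp$. ∎

We call $(q,e)$ a *type* of $\tau$. For the blocks $u_l=\tau[i_l,i_{l+1})$, Lemma 4.4 gives a cycle
$$\bar e\rightsquigarrow\bar u\rightsquigarrow\bar e. \tag{2}$$

*Proof of Theorem 3.2.* By complementation, it suffices to treat a language closed under unpumping, say with exponent $r$.

Undoing a pumping step preserves membership in every residual. Indeed, by (S) we may assume that all target exponents $k'$ are finite. Use (P) to turn each of the last $k'-k+1$ letters of $e^{(k')}$ into $e^{(r)}$. Evaluate these letters with a common parameter $m$, unpump them to $e^{(r)}$, and use (P) again. This leaves $e^{(k)}$.

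It follows that $\tau\in K$ if and only if $\tau=\alpha u_0u_1\cdots$, where for some $N$ and $e$ all the $u_l$ have $N$-short trees of height at most $H$ and value $e$, and $\alpha e^\omega\in K$. The left-to-right implication uses $\bar e\rightsquigarrow\bar u$ from (2). The converse uses Lemma 4.4(1).

An $\omega B$-automaton can check this condition. It computes the residual of $\alpha$, guesses the trees, and uses one counter per level for the children of idle nodes. ∎

## 5. Languages of finite index in $\Delta^0_3$ are cost-regular

From now on $L$ is also in $\Delta^0_3$, and hence so is every residual of $K$. Pumping can now change membership in either direction. We first show that it cannot do so along a cycle such as (2).

### 5.1. Absorption

Fix $q\in Q$. A *$q$-sequence* is a sequence $\bar z$ with $q\cdot z_l=q$ for all $l$. For a nonempty countable family $\mathcal Z=(\bar z^\alpha)_{\alpha\in A}$ of $q$-sequences, consider
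$$X=\{\xi\in A^\omega: z_0^{\xi_0}z_1^{\xi_1}z_2^{\xi_2}\cdots\in q\}.$$
This set is in $\Delta^0_3$ and is invariant under changing finitely many coordinates. By the topological zero-one law [12, 8.47], it is meagre or comeagre. Define $\mathrm{gen}(\mathcal Z)$ to be $0$ or $1$ accordingly. For a single sequence, this is simply the truth value of $z_0z_1\cdots\in q$.

If two members of a family are related by $\sim$, deleting one of them does not change $\mathrm{gen}$. Indeed, identifying their indices gives a continuous open surjection which respects $X$, and preimages under such maps preserve meagre and comeagre sets.

**Lemma 5.1.** *If $\bar z\rightsquigarrow\bar z'$ are $q$-sequences, then for every countable family $\mathcal Y$ of $q$-sequences,*
$$\mathrm{gen}(\mathcal Y,\bar z,\bar z')=\mathrm{gen}(\mathcal Y,\bar z').$$

*Proof.* The conclusion is transitive. If it holds for $(\bar z,\bar z')$ and for $(\bar z',\bar z'')$, then
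$$\mathrm{gen}(\mathcal Y,\bar z,\bar z'')=\mathrm{gen}(\mathcal Y,\bar z,\bar z',\bar z'')=\mathrm{gen}(\mathcal Y,\bar z',\bar z'')=\mathrm{gen}(\mathcal Y,\bar z'').$$
So it suffices to consider one pumping step.

Define $\bar z^j$ by making each replacement only up to $e^{(\min(k+j,k'))}$. By (P), we have $\bar z^j\sim\bar z$ for each fixed $j$. By (S), we have $(z_l^{j_l})_l\sim\bar z'$ whenever $j_l\to\infty$. We claim that
$$\mathrm{gen}(\mathcal Y,\bar z',\bar z^0,\bar z^1,\dots)=\mathrm{gen}(\mathcal Y,\bar z'). \tag{3}$$
The lemma follows by applying (3) both to $\mathcal Y$ and to $\mathcal Y$ extended with $\bar z$, since the two left sides are equal.

Let $B$ index the family $\mathcal Y,\bar z'$, and let $A_k=B\sqcup\{j:j\ge k\}$. Let $\pi:A_0\to B$ send each number $j$ to the index of $\bar z'$, and fix $B$. The families indexed by the sets $A_k$ all have the same value of $\mathrm{gen}$.

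Suppose (3) fails. After complementing $X$ if necessary, $X$ is comeagre in every $A_k^\omega$ and meagre in $B^\omega$. Write $X=\bigcap_kF_k$, with each $F_k$ a countable union of closed sets. Choose dense open sets $O_k\subseteq B^\omega$ whose intersection misses $X$.

We build $\xi\in A_0^\omega$ in stages. Let $\sigma$ be the prefix built before stage $k$. By invariance under finite changes, $F_k$ is comeagre in $\sigma A_k^\omega$. By Baire's theorem, one of its closed parts has interior there. So some $\sigma_1\in A_k^*$ satisfies
$$\sigma\sigma_1A_k^\omega\subseteq F_k.$$
Next choose $\sigma_2\in B^+$ with $\pi(\sigma\sigma_1)\sigma_2B^\omega\subseteq O_k$, and continue with the prefix $\sigma\sigma_1\sigma_2$.

From stage $k$ on, only letters of $A_k$ are added. Hence $\xi\in F_k$ for all $k$, that is, $\xi\in X$. On the other hand, $\pi(\xi)$ lies in every $O_k$, so $\pi(\xi)\notin X$. But each number occurs only finitely often in $\xi$. The words described by $\xi$ and $\pi(\xi)$ are therefore related by (S), a contradiction. ∎

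**Corollary 5.2.** *If $\tau$ has type $(q,e)$, then $\tau\in K$ if and only if $e^\omega\in q$.*

*Proof.* By (2), $\mathrm{gen}(\bar u)=\mathrm{gen}(\bar u,\bar e)=\mathrm{gen}(\bar e)$. ∎

### 5.2. Comparing types

It remains to recover enough about a type from statements of unboundedness. Write $s\succeq t$ if $\bar s\rightsquigarrow\bar t$. This preorder is compatible with products.

Let $(q,e)$ be a type, and put $G_e=\{t:t\succeq e\}$. This is a subsemigroup whose elements fix $q$. It is closed under $\sharp$ on idempotents, because for an idempotent $f\succeq e$ we have
$$\overline{f^\sharp}\sim(f^{(l+1)})_l\rightsquigarrow(e^{(l+1)})_l\sim\overline{e^\sharp}=\bar e.$$

**Lemma 5.3.** *Let $g,g'$ be idempotents with $g=\alpha g'\beta$ and $g'\in TgT$. Then $g^\omega\in q$ if and only if $g'^\omega\in q\cdot g\alpha g'$.*

*Proof.* Put $a=g\alpha g'$ and $b=g'\beta g$. Then $ab=g$. The element $ba$ is an idempotent in $g'Tg'$, and $g=a(ba)b$. By (J), $ba=g'$. Now apply (P) in two ways to the word $a,b,a,b,\dots$. ∎

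**Lemma 5.4.** *Let $(q,e)$ be a type. Let $G\subseteq G_e$ be a subsemigroup that contains $e$ and is closed under $\sharp$ on idempotents. Every idempotent $g$ in the minimal ideal of $G$ satisfies $g^\omega\in q\iff e^\omega\in q$.*

*Proof.* By Lemma 5.1, the family of constant sequences with values in $G$ has the same value of $\mathrm{gen}$ as $\bar e$. So there is $\rho\in G^\omega$ which contains every letter of $G$ infinitely often, and satisfies $\rho\in q\iff e^\omega\in q$.

Prefix $\rho$ by a word with residual $q$. By Lemma 4.5, the result has a type $(q,g_0)$, where $g_0$ is the value of a tree whose leaves are in $G$ and include all of $G$. All labels of this tree are in $G$, and the label of a node has the label of each child as a factor in $G$. Hence $g_0$ lies in the minimal ideal of $G$. Corollary 5.2 gives the claim for $g_0$, and Lemma 5.3 transfers it to $g$. ∎

For $q\in Q$ and $t\in T$, let $U_{q,t}$ be the set of $\tau\in T^\omega$ with the following property.

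> For every $N$, the word $\tau$ has a prefix $\alpha u$ such that $|\alpha|>N$, the residual of $\alpha$ is $q$, and $u$ has an $N$-long tree of height at most $H$ and value $t$.

Trees of bounded height can be encoded in MSO, and $N$ is used here only for lower bounds on sizes of sets. So the complement of $h^{-1}(U_{q,t})$ has the form $\mathrm{Bnd}(\varphi)$. Theorem 3.1 therefore follows from the next proposition.

**Proposition 5.5.** *If $\tau$ and $\tau'$ belong to the same sets $U_{q,t}$, then $\tau\in K\iff\tau'\in K$.*

*Proof.* Let $(q,e)$ and $(q',e')$ be types of $\tau$ and $\tau'$. Then $\tau'\in U_{q',e'}$, and hence $\tau\in U_{q',e'}$.

For every $N$, we can therefore find $l$ and a factorization
$$\tau[i_0,i_l)=x_Nu_Ny_N$$
into nonempty words, where $q\cdot x_N=q'$ and $u_N$ has an $N$-long tree of height at most $H$ and value $e'$. Choose $N$-trees for $x_N$ and $y_N$ by Lemma 4.3, and pass to a subsequence on which their values $x,y$ are constant.

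The words $x_Nu_Ny_N$ now have $N$-long trees of bounded height with value $xe'y$. By Lemma 4.5, they also have $N_0$-short trees of bounded height with value $e$. So Lemma 4.4 gives
$$xe'y\succeq e,\qquad q\cdot x=q'.$$

Let $g$ and $g'$ be idempotents in the minimal ideals of $G_e$ and $G_{e'}$. Since $xg'y\succeq xe'y\succeq e$, we have $xg'y\in G_e$. Hence $g=\alpha xg'y\beta$ for some $\alpha,\beta\in G_e$. Symmetrically, $g'\in TgT$. Moreover $q\cdot g\alpha xg'=q'$. By Lemmas 5.3 and 5.4,
$$e^\omega\in q\iff g^\omega\in q\iff g'^\omega\in q'\iff e'^\omega\in q'.$$
Conclude by Corollary 5.2. ∎

## 6. The max-regular languages

We now locate WMSO+U among the cost-regular languages. Recall that $\mathsf UX\varphi(X)$ says that $\varphi$ holds for finite sets of unbounded size.

Let $T_0$ be the subsemigroup of $T$ generated by the letters. Every word $u\in\Sigma^+$ has a class $[u]\in T_0$. For $t\in T$, the class $[t(m)]$ does not depend on $m$ or on the chosen expression; call it $t^\flat$. The map $t\mapsto t^\flat$ is a morphism that fixes $T_0$, and $(f^\sharp)^\flat=f^\flat$ for idempotent $f$. In particular, $s\succeq t$ implies $s^\flat=t^\flat$.

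**Theorem 6.1.** *A language is max-regular if and only if it is in $\Delta^0_3$, has finite index, and its algebra $T$ satisfies*
$$\varepsilon st\varepsilon=(\varepsilon st^\flat\varepsilon)(\varepsilon s^\flat t\varepsilon)=(\varepsilon s^\flat t\varepsilon)(\varepsilon st^\flat\varepsilon)\quad\text{whenever }\varepsilon=(st)^\flat\text{ is idempotent},\tag{M1}$$
$$f^\sharp=f\,(f^\flat)^\sharp ff\quad\text{whenever } f\text{ is idempotent}.\tag{M2}$$

The identities say that two long loops can be pulled apart, whether they are consecutive or nested. The language $V$ violates (M1), with $s=[a]^\sharp$ and $t=[b]^\sharp$. So the max-regular languages form a proper subclass of the cost-regular ones.

*Proof of necessity.* By [2], a max-regular language is a Boolean combination of $\Sigma^0_2$ sets. It is also a Boolean combination of formulas $\mathsf UX\varphi(X)$, where $\varphi$ does not use $\mathsf U$. Take Büchi automata for these formulas $\varphi$, reading words in which a finite set $X$ is marked.

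The *trace* of a run on a marked finite word records its source, its target, whether it visits an accepting state, and whether any position is marked. Let $\mu(u)$ be the set of traces of runs on markings of $u$. Then $\mu$ is a morphism into a finite semigroup.

Every sequence of words has a subsequence on which $\mu$ is constant and, for each trace, the maximal number of marks is either bounded or tends to infinity. Let $\Lambda$ be the set of traces of the second sort. Two such sequences with the same $\mu$ and $\Lambda$ form a safe set of pairs. Indeed, replace the pieces of a run while keeping their traces. A large marked set either meets many pieces or is large within one piece, and in both cases it can be kept large. This proves finite index.

Below we restrict $m$ to an infinite set on which all sequences involved have this form. For termwise concatenation,
$$\Lambda(uv)=\Lambda(u)\mu(v)\cup\mu(u)\Lambda(v).$$

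For (M1), fix words $u_0,v_0$ among the words $s(m)$ and $t(m)$, respectively. Let $C$ be the $\mu$-image of the words of class $\varepsilon$. Choose a word $x$ of class $\varepsilon$ such that $\alpha=\mu(x)$ is an idempotent in the minimal ideal of $C$. Choose $y$ of class $\varepsilon$ such that $\mu(y)$ is the inverse of $\alpha\mu(u_0v_0)\alpha$ in the group $\alpha C\alpha$. The sequences
$$x\,s(m)\,t(m)\,x,\qquad x\,s(m)\,v_0\,y\,u_0\,t(m)\,x,\qquad x\,u_0\,t(m)\,y\,s(m)\,v_0\,x$$
then have the same $\mu$ and $\Lambda$. They represent the three terms of (M1).

For (M2), replace the expression for $f$ by a power, so that $\mu(f(m))$ is idempotent. Let $y$ be one of the words $f(m)$. The two sides of (M2) are represented by
$$f(m)^{m+3}\qquad\text{and}\qquad f(m)\,y^m\,f(m)\,f(m).$$
These have the same $\mu$. They also have the same $\Lambda$. Marks spread over many factors can be copied trace by trace. Marks concentrated in a first, inner or last copy of $f(m)$ can be moved to a copy of the same sort in the other word. ∎

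*Proof of sufficiency.* Let $w\in\Sigma^\omega$. By Ramsey's theorem, there are a position $z$ and an idempotent $\varepsilon\in T_0$ such that the suffix from $z$ splits into words of class $\varepsilon$. Fix any such $z$ and $\varepsilon$. Let $q$ be the residual of the prefix of $h(w)$ before $z$, multiplied by $\varepsilon$.

A *loop* is a triple $b=(x,f,y)$ of elements of $T_0$, with $f$ idempotent, $\varepsilon x=x$, $y\varepsilon=y$ and $xfy=\varepsilon$. Put $\hat b=xf^\sharp y$. The loop *occurs with length $k$* if some factor starting at $z$ consists of a word of class $x$, then $k$ words of class $f$, and then a word of class $y$.

Let $B$ be the set of loops that occur with unbounded length. It contains $(\varepsilon,\varepsilon,\varepsilon)$. By (M1), the elements $\varepsilon t\varepsilon$ with $t^\flat=\varepsilon$ commute. So $c=\prod_{b\in B}\hat b^{\,p}$ is a well-defined idempotent. We claim that
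$$w\in L\iff c^\omega\in q. \tag{4}$$
This suffices, because a WMSO+U formula can quantify over $z$, check the $\omega$-regular condition on the suffix, and determine $q$ and $B$.

Apply Lemma 4.5 to $h(w)$, with $Z$ the cut points of the splitting after $z$. We get a type $(q,e)$ with $e^\flat=\varepsilon$.

*First, $\varepsilon\succeq e$ and $\hat b\succeq e$ for $b\in B$.* The first relation follows from Lemma 4.4, using Simon trees for the blocks. For the second, extend an occurrence of length greater than $N$ up to some $i_l$ with $l\ge1$. The class $y'$ of the added part satisfies $\varepsilon y'=\varepsilon$, so $yy'=y$, and we still have an occurrence of $b$. From Simon trees for its parts we get an $N$-long tree of bounded height with value $\hat b$. The same factor has an $N'$-short tree of bounded height with value $\varepsilon e$, where $N'$ does not depend on $N$. Hence $\hat b\succeq\varepsilon e\succeq e$.

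*Second, $\varepsilon e\varepsilon$ is a product of elements $\hat b$ with $b\in B$*, the empty product being $\varepsilon$. Take the $N_l$-tree for the block $[i_l,i_{l+1})$, with $l$ large. For a node with label $t$, let $x$ be the class of the factor from $z$ to the start of the node's factor, and let $y$ be the class of the factor from its end to $i_{l+2}$. Call $xty$ the *contribution* of the node. The root contributes $\varepsilon e\varepsilon$, and each leaf contributes $\varepsilon$.

By (M1), a product node contributes the product of the contributions of its children. An idle node, whose label satisfies $f=ff$, contributes the product for its first and last children. By (M2) and (M1), a stabilising node with label $f^\sharp$ contributes the product for its first child, an inner child and its last child, multiplied by $\hat b$ for
$$b=(xf^\flat,f^\flat,f^\flat y).$$
This loop occurs with length at least $N_l-1$, so it lies in $B$ when $l$ is large. The assertion follows by induction on the tree.

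Finally, let
$$G=\{t\in G_e:(\varepsilon t\varepsilon)^pc=c\}.$$
By the two observations, $G$ contains $\varepsilon$, $e$ and $c$. It is closed under products by (M1). It is closed under $\sharp$ on idempotents, because $\varepsilon t^\sharp\varepsilon=(\varepsilon t\varepsilon)^3\varepsilon^\sharp$ and $(\varepsilon,\varepsilon,\varepsilon)\in B$. By the definition of $G$, each of its elements is a factor of $c$ in $G$. So $c$ lies in the minimal ideal, and (4) follows from Lemma 5.4 and Corollary 5.2. ∎

**Corollary 6.2.** *Given a Boolean combination $L$ of $\omega B$-automata, one can decide whether $L$ is in $\Delta^0_3$, and whether it is max-regular, $\omega B$-regular or $\omega S$-regular. If $L$ is in $\Delta^0_3$, then it is a Boolean combination of $\Sigma^0_2$ sets. Every $\omega B$-regular language is either cost-regular or $\Sigma^0_3$-complete.*

*Proof.* Compute a bound $n$ on the index. If $L$ is in one of the classes, our proofs describe $L$, or its complement in the $\omega S$ case, by a semigroup of size at most $n$ with an operation $\sharp$, a map from $\Sigma$, an action on at most $n+1$ states, and a finite acceptance table.

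There are finitely many such descriptions. Each defines a language of the relevant class, and is effectively a Boolean combination of $\omega B$-automata. For WMSO+U this is shown in [2]. For $U_{q,t}$, an $\omega S$-automaton guesses disjoint factors with $N$-long trees for $N\to\infty$. Test each description for equality with $L$, using [3].

The remaining claims follow from Theorem 3.1 and Wadge's theorem that every set in $\Sigma^0_3\setminus\Pi^0_3$ is $\Sigma^0_3$-complete [12]. ∎

## 7. Problems on the third level

We now show that Theorem 3.1 has no analogue for $\Sigma^0_3$ or $\Pi^0_3$, whatever finite syntax is used.

**Theorem 7.1.** *There are continuum many languages of finite index in $\Pi^0_3$, and hence also in $\Sigma^0_3$.*

*Proof.* Use the letters $a,b$ and the separators $c,\#$. A *block* is a factor between consecutive symbols $\#$. An *item* is a nonempty factor between consecutive separators. An item splits into maximal runs of $a$'s and $b$'s.

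Fix a set $A$ of positive even numbers. An item is *$(N,M)$-good* if:

- all its $a$-runs have length in $(N,M]$; and
- some $b$-run has length at most $M$, or its number of runs is in $A$.

Let $L_A$ consist of the words with infinitely many $\#$ such that, for every $N$, there is $M$ for which all but finitely many blocks contain an $(N,M)$-good item. This is a $\Pi^0_3$ condition. The word whose $l$-th block lists the items $(a^kb^l)^d$, for $k=1,\dots,l$, belongs to $L_A$ exactly when $2d\in A$. So the languages $L_A$ are distinct.

It remains to prove finite index. The *ends* of a finite word are its longest prefix and longest suffix over $\{a,b\}$. We attach the following data to a word.

- Its *shape* says whether it contains a separator and whether it contains $\#$. For each end, it also gives the first and last letters and the number of runs, up to the threshold four.
- Its *parameters* are, for each end, the lengths of the first and last runs, and the least and greatest lengths of inner $a$-runs and of inner $b$-runs, where these exist.
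- Three *tests* concern items and blocks delimited inside the word: some good item has no $\#$ before it; some good item has no $\#$ after it; every block contains a good item.

Pass to subsequences on which the shape is constant, each parameter is constant or tends to infinity, and each test has a kind. There are finitely many possible outcomes. We show that sequences $(u_i),(v_i)$ with the same outcome form a safe set of pairs.

Let $w\in L_A$, let $w'$ be obtained by replacing factors $u_i$ with $v_i$, and fix $N$. Choose $N'$ large as specified below, and take the corresponding $M$ for $w$. We find an $M'$ that works for $N$ in $w'$.

Lemma 2.2 handles the blocks and items that are delimited inside a replaced factor. The remaining blocks and items of $w$ and $w'$ correspond bijectively, because the shapes agree. Consider an $(N',M)$-good item among them. It consists of unchanged letters and ends of replaced factors.

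Call an end *long* if it has at least four runs. Apart from inner runs of long ends, the runs of the old and new items correspond. Their lengths are sums of corresponding positive terms, each a parameter or the number one. A large sum has many terms or a large term. So for large $N'$ these new $a$-runs are longer than $N$, and runs of length at most $M$ get a new bound $M'$. The same bounds hold for inner $a$-runs of long ends, by the parameters for their least and greatest lengths.

If the item involves no long end, its number of runs is unchanged, so the new item is $(N,M')$-good. Suppose instead that it involves a long end of $u_i$. The shortest inner $a$-run of that end has length in $(N',M]$. Taking $N'$ above all constant parameters leaves only finitely many possible $i$. Choose $M'$ above the lengths of these $v_i$. The corresponding end of $v_i$ has an inner $b$-run, of length at most $M'$. So the new item is again good.

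Thus $w'\in L_A$, and the converse follows by symmetry. ∎

## 8. Conclusion

Within $\Delta^0_3$, a single finiteness condition leads to boundedness of regular cost functions, and two further identities lead to the logic of [2]. Above $\Delta^0_3$, finite index is too weak on its own, although together with closure under unpumping or pumping it gives the classes of [3].

Some questions remain. We have not characterized the $\omega BS$-regular languages, or the Boolean combinations of $\omega B$-regular ones. The algorithm of Corollary 6.2 enumerates algebras, and we do not know the exact complexity of the problems it solves. It would also be interesting to strengthen finite index, perhaps by comparing arrays of words with several indices, so that it determines a logic on every finite level of the Borel hierarchy.
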